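# Willmore minimizers in a conformal class: analyticity at branch points in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogilvie and Schmidt proved that the Willmore energy attains its minimum among smooth branched conformal maps of a compact Riemann surface into $\mathbb R^4$, and into $\mathbb R^3$ if all branch orders are even. We extend this to every $\mathbb R^n$: all weak minimizers are real analytic, including at their branch points. We also show that the minimum equals the infimum over smooth conformal immersions. Finally, in every codimension we construct Riemann surfaces for which no immersion attains this infimum.

## 1. Results

Let $X$ be a compact connected Riemann surface of genus $g$. Let $W(F)=\int_X|H|^2\,dA$, normalized so that a round sphere has energy $4\pi$.

Following [KL], let $\mathcal B(X,\mathbb R^n)$ be the class of continuous maps $F:X\to\mathbb R^n$ with two properties:

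- Off a finite set, $F\in W^{2,2}_{\rm loc}$ and the induced metric is $e^{2\lambda}|dz|^2$ with $\lambda\in L^\infty_{\rm loc}$.
- The area and the total curvature $\int|\mathrm{II}|^2dA$ are finite.

In a coordinate centred at any point $p$, one has $|dF|\asymp|z|^m$ for an integer $m=m(p)\ge0$, called the *order*. Points with $m\ge1$ are *branch points*. The class contains all smooth branched conformal immersions. Put

$$
\mathcal C_n(X)=\mathcal B(X,\mathbb R^n)\quad(n\ge4),\qquad 
\mathcal C_3(X)=\{F\in\mathcal B(X,\mathbb R^3):\text{all orders are even}\},
$$

$$
\beta_n(X)=\inf\{W(F):F:X\to\mathbb R^n\text{ is a smooth conformal immersion}\}.
$$

Garsia's embedding theorem [Ga] gives $\beta_n(X)<\infty$.

### Previous results

- If $\beta_n(X)<8\pi$, it is attained by a smooth embedding (Kuwert–Schätzle [KS], Kuwert–Li [KL], Rivière [R1]).
- Without an energy bound, minimizing sequences have weak branched limits [KL, R1]. Unbranched minimizers are smooth [KS]. Branched minimizers are analytic *away from their branch points* if $g\le2$ or $X$ is not hyperelliptic [R2].
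- Solutions of the Euler–Lagrange equation need not be smooth at a branch point. Bernard–Rivière [BR2] and Bernard [Be] prove smoothness under the assumption that certain residues vanish. Michelat–Rivière [MR] obtain partial vanishing for limits of Willmore immersions.
- Ogilvie–Schmidt [OS] obtain minimizers in $\mathcal C_n(X)$ that are analytic at the branch points for $n=3,4$. Their quaternionic method is specific to these dimensions.
- Lamm–Schätzle [LS] prove $\beta_n(X)\le8\pi$ for tori and $n\ge4$. They ask whether $\beta_n(X)$ is attained for every closed Riemann surface.

### Main results

**Theorem 1.** Let $n\ge3$.

**(a)** For every $X$, the energy $W$ attains its minimum on $\mathcal C_n(X)$.

**(b)** Every minimizer is real analytic on all of $X$. If $n\ge4$, its tangent plane and mean curvature vector also extend analytically across the branch points. For $n\ge4$ its Lagrange multiplier, a holomorphic quadratic differential, can moreover be chosen to vanish to order at least $m(p)$ at every $p$. So for $n\ge 4$ a minimizer either solves the unconstrained Willmore equation or satisfies $\sum_p m(p)\le4g-4$.

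**(c)** The minimum equals $\beta_n(X)$.

**(d)** There is an $X$ for which every minimizer in $\mathcal C_n(X)$ is a branched covering of a round sphere, with $\beta_n(X)=8\pi$ if $n\ge4$ and $\beta_n(X)=12\pi$ if $n=3$. For this $X$, no conformal immersion attains $\beta_n(X)$.

The Li–Yau inequality $W(F)\ge4\pi\sum_{F(p)=x}(m(p)+1)$ holds in $\mathcal B$ [LY, KL]. So minimizers are embeddings below $8\pi$, and for $n=3$ they are immersions below $12\pi$. Thus Theorem 1 contains the main theorem of [OS], and (d) shows that both thresholds for being an immersion are sharp.

Part (a) is essentially known. To my knowledge, (b) is new for every $n\ge5$, and (c) and (d) are new for every $n\ge3$. Part (d) gives a negative answer to the question of Lamm and Schätzle for general $X$.

Applying (c) to a meromorphic function $X\to S^2$ of least degree $\operatorname{gon}(X)$ extends their bound for tori to every genus:

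$$
\beta_n(X)\le4\pi\operatorname{gon}(X)\qquad(n\ge4).
$$

The proof also applies in $\mathbb R^3$ without the parity condition.

**Theorem 2.** The energy $W$ attains its minimum on $\mathcal B(X,\mathbb R^3)$. Every minimizer is real analytic away from its branch points of odd order. At any branch point of order $m$ it satisfies $|H|\le C|z|^{-\lceil m/2\rceil}$.

I do not know whether these minimizers are smooth at branch points of odd order.

### Method

We test minimality against deformations that open up a branch point. Their models are the curves $(z^2,tz)\subset\mathbb C^2$ and the rescalings of Enneper's surface. A holomorphic perturbation of this kind was used for double covers of the sphere in [LS].

These deformations concentrate total curvature, but $W$ is still differentiable along them. Its derivative detects the leading poles of $H$ and of the multiplier term, which we remove one order at a time. The conformal class is restored by second-order corrections, an idea from [KS]. For $n=3$, the last step uses a Dirac system as in [OS]. No result of [OS] is assumed.

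## 2. Notation and quoted results

We write $\partial=\partial_z$ and $\bar\partial=\partial_{\bar z}$. On $\mathbb C^n$, $\langle\cdot,\cdot\rangle$ is the complex *bilinear* product and $|\cdot|$ is the Hermitian norm. A vector $v$ is *null* if $\langle v,v\rangle=0$. Integrals without a stated measure are taken with respect to $dx\,dy$.

### 2.1 First variation

Let $f$ be an immersion, not necessarily conformal. Let $\Pi_f$ be its normal projection and put $\alpha_f=\langle\partial f,\partial f\rangle/|\partial f|^2$. The Beltrami coefficient of the induced metric and the Willmore density are

$$
\mu_f=\frac{\bar\alpha_f}{1+\sqrt{1-|\alpha_f|^2}},\qquad
w_f=\frac{2\,\big|\Pi_f\big(\partial\bar\partial f-\operatorname{Re}(\bar\alpha_f\,\partial^2f)\big)\big|^2}{(1-|\alpha_f|^2)^{3/2}\,|\partial f|^2},
\tag{1}
$$

so that $W(f)=\int w_f$.

For conformal $F$ we have $\alpha_F=0$ and $\partial\bar\partial F=|\partial F|^2H$. Let $Q$ be the space of holomorphic quadratic differentials on $X$. Differentiate (1) at $F$ in a direction $G$, using $\Pi(\delta\Pi)\Pi=0$. For every $q\in Q$ this gives, pointwise,

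$$
\delta\mu=\frac{\langle\bar\partial F,\bar\partial G\rangle}{|\partial F|^2},\qquad
\delta w-4\operatorname{Re}(q\,\delta\mu)=\langle H,\Delta G\rangle-4\operatorname{Re}\langle R,\bar\partial G\rangle,
\tag{2}
$$

where

$$
R=|H|^2\partial F+\big(2\langle H,\partial^2F\rangle+q\big)\frac{\bar\partial F}{|\partial F|^2}.
\tag{3}
$$

Let $T=Q^*$, and define $\Lambda\mu\in T$ by $(\Lambda\mu)(q)=\int q\mu$. Whenever the integrals converge absolutely, put

$$
\delta W(G)=\int\delta w,\qquad \delta\tau(G)=\Lambda\,\delta\mu,\qquad
\mathcal L_q(G)=\int\Big(\langle H,\Delta G\rangle-4\operatorname{Re}\langle R,\bar\partial G\rangle\Big).
$$

The constrained Willmore equation with multiplier $q$ is $\operatorname{Re}\bar\partial(\partial H+R)=0$. Its weak form is $\mathcal L_q=0$ on test functions.

### 2.2 Quoted results

**(T1) Branch points** [KL, Theorem 3.1]. Every $F\in\mathcal B$ lies in $W^{2,2}\cap W^{1,\infty}$. Near a point of order $m$,
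$$\lambda=m\log|z|+u,\qquad u\in C^0\cap W^{1,2},\qquad -\Delta u=Ke^{2\lambda}.$$
The restriction of $F$ to a small disc has area density $m+1$ at $F(0)$.

Put $\Phi=z^{-m}\partial F$. Then $\Phi$ is null, $|\Phi|\asymp1$, and

$$
\bar\partial\Phi=\bar z^m|\Phi|^2H,\qquad \partial\Phi=z^{-m}\,\mathrm{II}(\partial,\partial)+2(\partial u)\Phi .
\tag{4}
$$

In particular $\Phi\in W^{1,2}$.

**(T2) Isothermal coordinates** [He, §5.1], [R1, §I]. A Lipschitz map of a disc with uniformly nondegenerate metric and $W^{1,2}$ Gauss map has, locally, a bi-Lipschitz reparametrization that is a $W^{2,2}$ conformal immersion.

**(T3) Teichmüller theory** [GL]. In a suitable chart, the projection to Teichmüller space is a bounded holomorphic map $\tau$ from a ball $\|\mu\|_\infty<k_0\le\frac12$ of Beltrami differentials to $T$. It satisfies $\tau(0)=0$ and $d\tau_0=\Lambda$. If $\tau(\mu)=0$, then $\mu$ is the Beltrami coefficient of a quasiconformal homeomorphism $X\to X$. This homeomorphism is a diffeomorphism when $\mu$ is smooth.

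The Reich–Strebel inequality bounds the least maximal dilatation $K_0$ in the Teichmüller class of $\mu$:

$$
K_0\le\sup\Big\{\int|q|\,\frac{1+|\mu|}{1-|\mu|}\ :\ q\in Q,\ \int|q|=1\Big\}.
$$

Since $Q$ is finite dimensional, $|\tau(\mu)|\le C(K_0-1)\le C\|\mu\|_{L^1}$. Cauchy's estimate for $\zeta\mapsto\tau(\zeta\mu)$ then bounds the quadratic Taylor term $\tau_2$:

$$
\tau(\mu)=\Lambda\mu+\tau_2(\mu)+O(\|\mu\|_\infty^3),\qquad|\tau_2(\mu)|\le C\|\mu\|_{L^1}\|\mu\|_\infty .
\tag{5}
$$

In genus zero, $T=0$ and these estimates are vacuous. We write $\tau(f)$ for $\tau(\mu_f)$.

**(T4) Interior regularity** [BR1, Theorem II.2], [R1, §I]. An unbranched $W^{2,2}$ conformal immersion that weakly solves the constrained Willmore equation with a holomorphic multiplier is smooth.

**(T5) A first estimate at branch points** [Be, Proposition I.1]. Let $F\in W^{2,2}\cap W^{1,\infty}(D)$ have a $W^{1,2}$ Gauss map. Suppose that on $D\setminus\{0\}$ it is a smooth conformal constrained Willmore immersion with integrable multiplier. Then $e^\lambda|\mathrm{II}|=O(|z|^{-\varepsilon})$ for every $\varepsilon>0$.

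**(T6) Analyticity** [Mo]. Smooth solutions of a system $\Delta U=\mathcal F(z,U,\nabla U)$ with real analytic $\mathcal F$ are real analytic.

We also need an elementary fact.

**Lemma 1.** Let $f$ be smooth on a punctured disc with $\bar\partial f=O(|z|^\sigma)$, where $\sigma\in\mathbb R\setminus\mathbb Z$. Then $f=h+O(|z|^{\sigma+1})$ with $h$ holomorphic on a punctured disc.

*Proof.* After multiplying $f$ by an integer power of $z$, we may assume $-2<\sigma<-1$. The Cauchy transform of $\bar\partial f$ over a small disc is then bounded by $C\int_{\mathbb C}|\xi|^\sigma|z-\xi|^{-1}=C'|z|^{\sigma+1}$. Subtract it from $f$. ∎

## 3. Existence

We follow [KL, Proposition 4.1], allowing the sequence to be branched. Let $F_k$ be a minimizing sequence in $\mathcal B(X,\mathbb R^n)$ or in $\mathcal C_3(X)$.

By (T1), $\int K\,dA=2\pi(\chi(X)+\sum m(p))$. Also $K\le|H|^2$ and $|\mathrm{II}|^2=4|H|^2-2K$. Hence the total branch order and the total curvature of $F_k$ are bounded.

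Write the induced metrics as $e^{2u_k}g_0$ with $g_0$ fixed and smooth. The $\Delta_{g_0}u_k$ are bounded as measures, so after dilations the $u_k$ are bounded in $W^{1,3/2}$. Pass to a subsequence along which the branch points and the measures $|\mathrm{II}_k|^2dA_k$ converge. Let $S$ be the finite set consisting of the limits of the branch points and the atoms of mass at least $4\pi$.

The conformal factor estimate in [KL, §2.1] bounds $u_k$ in $L^\infty\cap W^{1,2}$ locally on $X\setminus S$. After translations, $F_k$ is therefore locally bounded in $W^{2,2}\cap W^{1,\infty}$ there.

Simon's monotonicity formula [Si] bounds the area in a ball of radius $r$ by $Cr^2$. It also bounds area plus energy from below in every unit ball centred on the surface. A ball of radius $r$ contains at least $cr^n$ disjoint balls of radius 2, and $n\ge3$. Hence, along a subsequence, a fixed unit ball misses every $F_k(X)$.

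Invert in this ball. The energy is unchanged and the local bounds persist. The images now lie in a unit ball with centre $x_0$, and $\operatorname{Area}=-\int\langle H,F_k-x_0\rangle dA$ gives $\operatorname{Area}\le W$. A subsequence converges weakly in $W^{2,2}_{\rm loc}(X\setminus S)$ to a conformal immersion $F$. By lower semicontinuity and [KL, Theorem 3.1], $F\in\mathcal B$ and $W(F)\le\liminf W(F_k)$.

It remains to check parity when $F_k\in\mathcal C_3(X)$. The cone of nonzero null vectors in $\mathbb C^3$ is $(\mathbb C^2\setminus0)/\pm1$. Its fundamental group is $\mathbb Z/2$, generated by $\theta\mapsto e^{i\theta}A$ for any nonzero null $A$.

On a coordinate disc, the derivative $\partial f$ of any $f\in\mathcal B(X,\mathbb R^3)$ is a polynomial, with roots at the branch points, times a $W^{1,2}$ map into a compact part of this cone. The second factor is continuous and null-homotopic on almost every concentric circle. So the class of the loop $\partial f$ on such a circle is the enclosed branch order modulo 2.

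By Fatou's lemma, on almost every small circle around $p\in S$ a subsequence of $\partial F_k$ is bounded in $W^{1,2}$ and converges uniformly to $\partial F$. Hence $m(p)$ is even. This proves Theorem 1(a) and the existence claim in Theorem 2. ∎

## 4. A multiplier rule

In §§4–7, $F$ is a minimizer in $\mathcal B(X,\mathbb R^n)$ or in $\mathcal C_3(X)$, and $B$ is its set of branch points.

Call a continuous map $f:X\to\mathbb R^n$ a *competitor* if:

- locally on $X\setminus B$ it lies in $W^{2,2}\cap W^{1,\infty}$ and has a uniformly nondegenerate metric;
- its area and total curvature are finite, and $\|\mu_f\|_\infty<k_0$;
- when the class is $\mathcal C_3(X)$, its local area density at each point of $B$ is an odd integer.

By (T1)–(T3), a competitor with $\tau(f)=0$ has a reparametrization in our class. It therefore satisfies $W(f)\ge W(F)$.

The next lemma corrects any small error in the conformal class at linear cost. It does not require $\delta\tau$ to be surjective.

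**Lemma 2.** There are a norm on $T$, a constant $C_0$, and a continuous map $y\mapsto V_y$ from $T$ to a finite-dimensional subspace of $C_c^\infty(X\setminus B,\mathbb R^n)$ such that, for small $y$,

$$
\|V_y\|\le C|y|^{1/2},\qquad|\tau(F+V_y)-y|\le\tfrac12|y|,\qquad|W(F+V_y)-W(F)|\le C_0|y|.
$$

*Proof.* Let $N=\dim_{\mathbb C}Q$. Choose Lebesgue points $z_1,\dots,z_N\notin B$ of $dF$, with local coordinates, such that the evaluations $\epsilon_j(q)=q(z_j)$ form a basis of $T$. Use the norm
$$\Big|\sum y_j\epsilon_j\Big|=\sum\big(|\operatorname{Re}y_j|+|\operatorname{Im}y_j|\big).$$
Let $\nu_j$ be a unit vector normal to $dF(z_j)$.

For a real test function $\varphi$ put $c(\varphi)=\int(\bar\partial\varphi)^2$. For $\varphi_M(x,y)=\varphi(Mx,y)$ we have

$$
4c(\varphi_M)=M\!\int\varphi_x^2-M^{-1}\!\int\varphi_y^2+2i\!\int\varphi_x\varphi_y .
$$

So $\arg c(\varphi_M)\to0$ as $M\to\infty$, uniformly on the nonzero elements of any finite-dimensional space. Rotating the variable multiplies $c$ by any desired unit complex number, while dilations and translations preserve $c$. Hence there are $(2N+2)$-dimensional spaces $\mathcal E_0,\dots,\mathcal E_3$ of test functions, supported in four disjoint subdiscs of the unit disc, such that

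$$
c(\varphi)\ne0,\qquad\big|c(\varphi)/|c(\varphi)|-i^k\big|\le\tfrac18\qquad\text{for }0\ne\varphi\in\mathcal E_k .
$$

For small $r>0$ set $V_{jk}=r\,\varphi_{jk}((z-z_j)/r)\,\nu_j$ with $\varphi_{jk}\in\mathcal E_k$. By counting dimensions, we can choose $\varphi_{jk}$, depending on $r$, so that

$$
\delta\tau(V_{jk})=0,\qquad\delta W(V_{jk})=0,\qquad|c(\varphi_{jk})|=2|\partial F(z_j)|^2 .
$$

The last condition keeps $\varphi_{jk}$ bounded as $r\to0$.

Let $V=\sum s_{jk}V_{jk}$ with real $s_{jk}$. The linear and quadratic terms of $\mu_{F+V}$ in $s$ are

$$
\mu_1=\frac{\langle\bar\partial F,\bar\partial V\rangle}{|\partial F|^2},\qquad
\mu_2=\frac{\langle\bar\partial V,\bar\partial V\rangle-4\mu_1\operatorname{Re}\langle\partial F,\bar\partial V\rangle}{2|\partial F|^2}.
$$

We have $\|\mu_1\|_\infty\le C|s|$. The choice of $z_j$ and $\nu_j$ gives $\|\mu_1\|_{L^1}=o(r^2)|s|$. The linear term of $\tau(F+V)$ vanishes. By (5) and the disjointness of the supports, its quadratic term is

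$$
\Lambda\mu_2+\tau_2(\mu_1)=r^2\sum s_{jk}^2\,\frac{c(\varphi_{jk})}{|c(\varphi_{jk})|}\,\epsilon_j+o(r^2)|s|^2 .
$$

Fix $r$ so small that this differs from $r^2\sum s_{jk}^2i^k\epsilon_j$ by at most $r^2|s|^2/4$.

For $y=\sum y_j\epsilon_j$, put $s_{jk}=\sqrt{\max(0,\operatorname{Re}(i^{-k}y_j))}$ and $V_y=r^{-1}\sum s_{jk}V_{jk}$. Then $\sum s_{jk}^2i^k\epsilon_j=y$ and $|s|^2=|y|$. Both $\tau$ and $W$ are smooth functions of $s$ with zero derivative at $s=0$. Taylor's theorem gives the claims. ∎

Call a smooth map $G:X\to\mathbb R^n$ *admissible* if the integrals $\delta W(G)$ and $\delta\tau(G)$ converge absolutely and there is a smooth $G'$ with the following property. The maps $F_t=F+tG+t^2G'$ are competitors for small real $t$, and

$$
\|\mu_{F_t}\|_\infty=o(|t|^{1/2}),\quad\Lambda\mu_{F_t}=t\,\delta\tau(G)+o(t),\quad W(F_t)=W(F)+t\,\delta W(G)+o(t).
\tag{6}
$$

**Lemma 3.** If $G$ is admissible, there are $y_t=O(t)$ with $\tau(F_t+V_{y_t})=0$ and $W(F_t+V_{y_t})\to W(F)$. Moreover,

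$$
|\delta W(G)|\le2C_0|\delta\tau(G)|.
\tag{7}
$$

*Proof.* Fix $\varepsilon>0$ and consider $|y|\le\rho_t:=(2|\delta\tau(G)|+\varepsilon)|t|$. For small $t$, the map $F_t+V_y$ is a competitor.

The $V_y$ are supported in a fixed compact subset of $X\setminus B$, where the quantities (1) depend smoothly on the perturbation. Hence the mixed differences

$$
\mu_{F_t+V_y}-\mu_{F_t}-\mu_{F+V_y}\qquad\text{and}\qquad W(F_t+V_y)-W(F_t)-W(F+V_y)+W(F)
$$

are $O(|t||y|^{1/2})=o(t)$, the first in $L^\infty$. We also have
$$\tau(\mu+\mu')-\tau(\mu')-\Lambda\mu=O\big(\|\mu\|_\infty(\|\mu\|_\infty+\|\mu'\|_\infty)\big).$$
Together with (6) this gives, uniformly in $y$,

$$
\tau(F_t+V_y)=\tau(F+V_y)+t\,\delta\tau(G)+o(t).
$$

By Lemma 2, the continuous map $y\mapsto y-\tau(F_t+V_y)$ sends the ball $|y|\le\rho_t$ into itself for small $t$. Brouwer's theorem provides $y_t$. By minimality,

$$
W(F)\le W(F_t+V_{y_t})\le W(F)+t\,\delta W(G)+C_0\rho_t+o(t).
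$$

Use both signs of $t$, and then let $\varepsilon\to0$. ∎

Suppose (7) holds on a linear space of variations. Then $\delta W$ factors through $\delta\tau$ on that space, so $\mathcal L_q=0$ there for some $q\in Q$.

This applies to the space $\mathcal V$ of smooth maps that are locally constant near $B$, since these are admissible with $G'=0$. Call $q\in Q$ a *multiplier* if $\mathcal L_q=0$ on $\mathcal V$. Multipliers exist, though they need not be unique. By (T4), $F$ is smooth on $X\setminus B$.

For a multiplier $q$, put $\omega=\partial H+R$. Then $\operatorname{Re}\int\langle\omega,\bar\partial G\rangle=0$ for all $G\in\mathcal V$. Thus $\operatorname{Im}(\omega\,dz)$ is closed on $X\setminus B$ and has no period around any point of $B$. On each small punctured disc there is therefore an $\mathbb R^n$-valued function $L$ with $\omega=i\partial L$. Equivalently,

$$
Y:=H+iL\quad\text{satisfies}\quad\bar\partial Y=-\bar R .
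\tag{8}
$$

## 5. Expansion at a branch point

Fix a branch point of order $m$. By (T5), $e^\lambda|\mathrm{II}|=O(|z|^{-1/4})$. So $\Delta u=O(|z|^{-1/2})$ in (T1), and $u\in C^1$. Now (4) gives

$$
|\nabla\Phi|\le C|z|^{-1/4},\qquad\Phi=A+O(|z|^{3/4}),\qquad H=O(|z|^{-m-1/4}),
\tag{9}
$$

where $A\ne0$ is null. Let $\mathcal N=\{v\in\mathbb C^n:\langle v,A\rangle=\langle v,\bar A\rangle=0\}$ be the complexified normal space. Formula (3) becomes

$$
R=R_0+qz^{-m}\frac{\bar\Phi}{|\Phi|^2},\qquad R_0=|H|^2z^m\Phi+2\langle H,\partial\Phi\rangle\frac{\bar\Phi}{|\Phi|^2},\qquad|R_0|\le C|z|^{-1/4}|H|.
\tag{10}
$$

For integers $\ell\ge0$ consider the conditions

$$
(\mathrm H_\ell):\ H=O(|z|^{-\ell-1/4}),\qquad\qquad(\mathrm Q_\ell):\ qz^{-m}=O(|z|^{-\ell-1}).
$$

Both hold for $\ell=m$.

**Lemma 4.** Let $q$ be a multiplier, and assume $(\mathrm H_\ell)$ and $(\mathrm Q_\ell)$.

1. If $\ell\ge1$, then $Y=O(|z|^{-\ell})$ and $H=\operatorname{Re}(Ez^{-\ell})+O(|z|^{-\ell+3/4})$ for some $E\in\mathcal N$. In particular, $E=0$ implies $(\mathrm H_{\ell-1})$.
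2. If $\ell=0$, then $Y$ is bounded and $qz^{-m}$ is holomorphic at $0$.

*Proof.* Let $c_0$ be the residue of $qz^{-m}$. The equation $\bar\partial Z=-\overline{qz^{-m}}\,A/|A|^2$ has a solution

$$
Z=Z_1-\bar c_0\,A|A|^{-2}\log|z|^2,
$$

where $Z_1$ is antimeromorphic with a pole of order at most $\ell$. By (8)–(10),

$$
|\bar\partial(Y-Z)|\le C|z|^{-1/4}|H|+C|z|^{-\ell-1/4}\le C|z|^{-\ell-1/2}.
\tag{11}
$$

Lemma 1 gives $Y=Z+h+O(|z|^{-\ell+1/2})$ with $h$ holomorphic on a punctured disc. Taking real parts gives $\operatorname{Re}h=O(|z|^{-\ell-1/4})$. The Fourier coefficients of $\operatorname{Re}h$ on small circles then show that $h$ has at most a pole of order $\ell$.

If $\ell\ge1$, it follows that $Y$, and hence $H$, is $O(|z|^{-\ell})$. The bound in (11) improves to $C|z|^{-\ell-1/4}$. Repeating the argument gives the expansion of $H$. The identity $\langle H,\Phi\rangle=0$ yields
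$$\langle E,A\rangle z^{-\ell}+\langle\bar E,A\rangle\bar z^{-\ell}=o(|z|^{-\ell}),$$
so $E\in\mathcal N$.

If $\ell=0$, then $H=-\operatorname{Re}(\bar c_0A)|A|^{-2}\log|z|^2+O(1)$. Now $\langle H,\Phi\rangle=0$ forces $\langle\operatorname{Re}(\bar c_0A),A\rangle=c_0|A|^2/2$ to vanish. So $c_0=0$ and $Y$ is bounded. ∎

## 6. Opening a branch point

Put $d=1$ if $n\ge4$ and $d=2$ if $n=3$. Let $B'=\{p\in B:m(p)\ge d\}$, and define

$$
\ell_*(p)=m+1-\lfloor m/d\rfloor,\qquad m=m(p).
$$

Suppose that at each $p\in B'$ we are given an integer $\ell=\ell_p$ with $\ell_*(p)\le\ell\le m$ for which $(\mathrm H_\ell)$ holds. Put $\kappa=m+1-\ell$, so that $1\le\kappa\le m/d$.

### 6.1 The variations

By (4), $\bar\partial\Phi=O(|z|^{\kappa-5/4})$. Lemma 1 gives a map $h$, holomorphic near $0$, with $\Phi-h=O(|z|^{\kappa-1/4})$. Since $\Phi$ is null, $\langle h,h\rangle=O(|z|^{\kappa-1/4})$. Therefore

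$$
\Phi_0=h-\frac{\langle h,h\rangle}{2\langle h,\bar A\rangle}\bar A
$$

is holomorphic and null, and $\Phi-\Phi_0=O(|z|^{\kappa-1/4})$.

Choose a nonzero $v=v_p\in\mathcal N$, which we require to be null if $n\ge4$. For $n=3$ it is automatically non-null. Put

$$
\Theta=v-\frac{\langle v,\Phi_0\rangle}{\langle\bar A,\Phi_0\rangle}\bar A .
$$

Then $\Theta(0)=v$, $\langle\Theta,\Phi_0\rangle=0$ and $\langle\Theta,\Theta\rangle=\langle v,v\rangle$.

Let $\mathcal G$ be the real linear space of smooth maps $G:X\to\mathbb R^n$ that are locally constant near $B\setminus B'$ and, near each $p\in B'$, satisfy

$$
\partial G=z^{\ell-1}\Psi,\qquad\Psi=f_1\Phi_0+f_2\Theta,\qquad f_1,f_2\text{ holomorphic}.
\tag{12}
$$

Such a $G$ is harmonic near $p$. Arbitrary germs $f_1,f_2$ occur, and $\mathcal V\subset\mathcal G$.

**Proposition 5.** If $G\in\mathcal G$ has $f_2(0)\ne0$ at every $p\in B'$, then $G$ is admissible.

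*Proof.* If $n\ge4$, put $\Xi=0$ and $G'=0$. In this case $\Psi$ is null.

If $n=3$, then $\Psi$ is non-null near $0$, so $\Psi^\perp$ is a nondegenerate plane containing the null vector $\Phi_0$. Let $\Xi$ be the holomorphic section of its other null line with $2\langle\Phi_0,\Xi\rangle=-\langle\Psi,\Psi\rangle$. Choose a smooth $G'$ with $\partial G'=z^{m-2\kappa}\Xi$ near each $p\in B'$, and locally constant near $B\setminus B'$.

In both cases $\Phi_0+\zeta\Psi+\zeta^2\Xi$ is null for every $\zeta\in\mathbb C$. Moreover, the first $d+1$ of the vectors $A,\Psi(0),\Xi(0)$ are linearly independent.

Outside small discs around $B'$, the family $F_t=F+tG+t^2G'$ behaves like a variation in $\mathcal V$. So it suffices to work on one such disc. There,

$$
\partial\bar\partial F_t=\partial\bar\partial F,\qquad\partial F_t=z^mP,\qquad P=\Phi+\zeta\Psi+\zeta^2\Xi,\qquad\zeta=tz^{-\kappa}.
$$

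Put $\vartheta=|\zeta|/(1+|\zeta|)$. On a small disc, independent of $t$, linear independence and (9) give

$$
|P|\asymp(1+|\zeta|)^d,\qquad|P-\Phi|\le C\vartheta|P|,\qquad|\partial^2F_t|\le C|z|^{-1}|\partial F_t|.
\tag{13}
$$

*The conformal class.* The vectors $\Phi$, $\Phi_0$ and $\Phi_0+(P-\Phi)$ are all null. Hence $\langle P,P\rangle=2\langle\Phi-\Phi_0,P-\Phi\rangle$. Since $\vartheta\le\min(|\zeta|,|\zeta|^{3/4})$ and $\kappa\ge1$, we obtain

$$
|\mu_{F_t}|\le|\alpha_{F_t}|\le C\vartheta|z|^{\kappa-1/4}\le C\min\big(|t||z|^{-1/4},\,|t|^{3/4}\big).
\tag{14}
$$

So $F_t$ is an immersion on the punctured disc, and the first condition in (6) holds. The second follows by dominated convergence.

*The energy.* By (13) and (14),
$$|\Pi_{F_t}-\Pi_F|\le C\vartheta,\qquad |\partial F|/|\partial F_t|=1+O(\vartheta).$$
Using $(\mathrm H_\ell)$ for the first bound, we also have

$$
\frac{|\partial\bar\partial F|}{|\partial F|}=|H||\partial F|\le C|z|^{\kappa-5/4},\qquad
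\frac{|\alpha_{F_t}||\partial^2F_t|}{|\partial F_t|}\le C\vartheta|z|^{\kappa-5/4}.
$$

Inserting these estimates in (1) gives

$$
|w_{F_t}-w_F|\le C\vartheta|z|^{2\kappa-5/2}\le C|t||z|^{\kappa-5/2}\le C|t||z|^{-3/2}.
$$

The function $|z|^{-3/2}$ is integrable, so dominated convergence gives the third condition in (6). This bound and (14) also show that $\delta W(G)$ and $\delta\tau(G)$ converge absolutely.

*The centre.* For $t\ne0$,

$$
\partial F_t=z^{m-d\kappa}\tilde P,\qquad\tilde P=z^{d\kappa}P .
\tag{15}
$$

The map $\tilde P$ is continuous, nowhere zero, of class $W^{1,2}$, and null at $0$. Since $\Pi_{F_t}\partial^2F_t=z^{m-d\kappa}\Pi_{F_t}\partial\tilde P$ and $\partial\bar\partial F_t=z^{m-d\kappa}\bar\partial\tilde P$, the total curvature of $F_t$ is finite. By (15), its area density at the centre is $m-d\kappa+1$. This is odd if $n=3$ and $m$ is even. So $F_t$ is a competitor. ∎

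### 6.2 Removing the leading poles

**Proposition 6.** Under the assumptions of this section, $(\mathrm H_{\ell_p-1})$ holds at every $p\in B'$. There is also a single multiplier satisfying $(\mathrm Q_{\ell_p-1})$ at every $p\in B'$.

*Proof.* Take $G_0\in\mathcal G$ with $f_2=1$ at every $p\in B'$. For any $G\in\mathcal G$, Proposition 5 shows that $G+\varepsilon G_0$ is admissible for all small $\varepsilon\ne0$. Thus $\delta W$ and $\delta\tau$ converge absolutely on $\mathcal G$. Letting $\varepsilon\to0$ shows that (7) holds on all of $\mathcal G$. Hence there is a multiplier $q$ with $\mathcal L_q=0$ on $\mathcal G$.

Fix $p\in B'$. Let $j\ge\ell$ be the least integer for which $(\mathrm Q_j)$ holds, and write
$$qz^{-m}=cz^{-j-1}+O(|z|^{-j}).$$
For $a,b\in\mathbb C$, define $G$ near $p$ by $G(0)=0$ and $\partial G=jz^{j-1}(a\Phi_0+b\Theta)$. Then $G$ is harmonic, and

$$
G=G_1+O(|z|^{j+1}),\qquad G_1=2\operatorname{Re}(\xi z^j),\qquad \xi=aA+bv .
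$$

Let $\eta_\rho(z)=\eta(z/\rho)$, where $\eta$ is a radial cutoff equal to 1 near 0. Since $\eta_\rho G\in\mathcal G$,

$$
0=\int\langle H,\Delta(\eta_\rho G)\rangle-4\operatorname{Re}\int\langle R,G\rangle\,\bar\partial\eta_\rho-4\int\eta_\rho\operatorname{Re}\langle R,\bar\partial G\rangle .
\tag{16}
$$

Let $\rho\to0$. The third term tends to zero by (2) and absolute convergence, because $\Delta G=0$. The first two integrands are supported where $|z|\asymp\rho$.

In the second term, $R_0$ contributes $O(\rho^{j-\ell+1/2})$. We have $\int z^{-1}\bar\partial\eta_\rho=-\pi$ and $\int\bar z^jz^{-j-1}\bar\partial\eta_\rho=0$. By (10), the second term therefore tends to

$$
4\pi\operatorname{Re}\big(c\,\langle\bar A,\xi\rangle/|A|^2\big)=4\pi\operatorname{Re}(ca).
$$

Suppose $j>\ell$. Then the first term is $O(\rho^{j-\ell-1/4})$ and tends to zero. Since $a$ is arbitrary, $c=0$, which contradicts the minimality of $j$.

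So $j=\ell$, and Lemma 4 applies. Put $H_1=\operatorname{Re}(Ez^{-\ell})$. Up to $o(1)$, the first term in (16) is $\int\langle H_1,\Delta(\eta_\rho G_1)\rangle$. By Green's formula, this equals

$$
\oint_{|z|=r}\big(\langle\partial_rH_1,G_1\rangle-\langle H_1,\partial_rG_1\rangle\big)\,ds=-4\pi\ell\operatorname{Re}\langle E,\xi\rangle
$$

for small $r$. Since $\langle E,A\rangle=0$, we conclude that

$$
\operatorname{Re}\big(ca-\ell\,b\,\langle E,v\rangle\big)=0\qquad\text{for all }a,b\in\mathbb C .
$$

Hence $c=0$, which is $(\mathrm Q_{\ell-1})$, and $\langle E,v\rangle=0$.

The vector $E$ is determined by $H$, so it does not depend on $q$ or $v$. The permitted vectors $v$ span $\mathcal N$. For $n\ge4$, this holds because a nondegenerate complex quadratic space of dimension at least 2 is spanned by its null vectors. Repeating the argument for each $v$ gives $E=0$. Lemma 4 now yields $(\mathrm H_{\ell-1})$. ∎

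Start with $\ell_p=m(p)$ and apply Proposition 6 repeatedly, each time replacing $\ell_p$ by $\max(\ell_p-1,\ell_*(p))$. After finitely many steps we obtain one multiplier $q$ such that, at every branch point,

$$
(\mathrm H_\ell)\text{ and }(\mathrm Q_\ell)\text{ hold with }\ 
\ell=\begin{cases}0,&n\ge4,\\ \lceil m/2\rceil,&n=3.\end{cases}
\tag{17}
$$

At points of $B\setminus B'$ we have $n=3$ and $m=1$, so (17) holds there from the start.

## 7. Analyticity

### 7.1 The case $n\ge4$, and unbranched points

Let $n\ge4$. By (17) and Lemma 4, $qz^{-m}$ is holomorphic and $Y$ is bounded. The bounded functions $\Phi$ and $Y$ solve

$$
\bar\partial\Phi=\bar z^m|\Phi|^2\operatorname{Re}Y,\qquad\bar\partial Y=-\bar R
\tag{18}
$$

on the punctured disc, and hence in distributions on the disc.

By (9) and (10), $\nabla\Phi$ and $R$ lie in $L^4$, so $\Phi,Y\in W^{1,4}_{\rm loc}$. Suppose both lie in the algebra $W^{k,4}_{\rm loc}$ for some $k\ge1$. The first equation gives $\Phi\in W^{k+1,4}_{\rm loc}$. Then $R\in W^{k,4}_{\rm loc}$, and the second equation gives $Y\in W^{k+1,4}_{\rm loc}$. So both are smooth.

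Apply $\partial$ to (18). The only second derivative on the right is $\partial\bar\partial\bar\Phi$, and the first differentiated equation eliminates it. We obtain a system of the form in (T6), so $\Phi$ and $Y$ are analytic. Hence $F$, the tangent plane spanned by $\operatorname{Re}\Phi$ and $\operatorname{Im}\Phi$, and $H=\operatorname{Re}Y$ are analytic.

If $q\ne0$, it has $4g-4$ zeros, which gives $\sum m(p)\le4g-4$.

The same argument with $m=0$ proves analyticity on $X\setminus B$ for every $n\ge3$.

### 7.2 The case $n=3$

By (17) and Lemma 4, $Y=O(|z|^{-\lceil m/2\rceil})$. This gives the bound on $H$ in Theorem 2. Now let $m=2k$. Put

$$
\hat x=\begin{pmatrix}x_3&x_1-ix_2\\x_1+ix_2&-x_3\end{pmatrix}\quad(x\in\mathbb C^3),\qquad
J\begin{pmatrix}\psi_1\\\psi_2\end{pmatrix}=\begin{pmatrix}-\bar\psi_2\\\bar\psi_1\end{pmatrix}.
$$

Then $\langle x,y\rangle=\frac12\operatorname{tr}(\hat x\hat y)$. For real $x$, the matrix $i\hat x$ is skew-Hermitian and commutes with $J$.

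Write $\dagger$ for the conjugate transpose. The complex quadratic map $\psi\mapsto\psi(J\psi)^\dagger$ is a double covering from $\mathbb C^2\setminus0$ onto $\{\hat x:x\ne0\text{ null}\}$. Lift the continuous map $\Phi$ and multiply the lift by $z^k$. This gives $\psi$, smooth off $0$, with

$$
\widehat{\partial F}=\psi(J\psi)^\dagger,\qquad|\psi|\asymp|z|^k,\qquad|\partial F|^2=\tfrac12|\psi|^4 .
$$

The formula $\hat\nu=|\psi|^{-2}\big(\psi\psi^\dagger-J\psi(J\psi)^\dagger\big)$ defines a unit normal $\nu$. We have $\hat\nu\psi=\psi$ and $\widehat{\partial F}\,\psi=0$.

Write $H=\mathsf h\nu$ and $\bar\partial\psi=a\psi+UJ\psi$. Then

$$
\tfrac12|\psi|^4\,\mathsf h\,\hat\nu=\bar\partial\,\widehat{\partial F}=2a\,\widehat{\partial F}-U|\psi|^2\hat\nu .
$$

So $a=0$ and $U=-\frac12\mathsf h|\psi|^2$.

By (3), $\langle\omega,\nu\rangle=\partial\mathsf h$ and
$$\langle\omega,\bar\partial F\rangle=-\langle H,\partial\bar\partial F\rangle+|H|^2|\partial F|^2=0.$$
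Hence $\omega=(\partial\mathsf h)\nu+\gamma\,\bar\partial F$ for some function $\gamma$. Since $i\bar\partial L=-\bar\omega$, this gives $(\bar\partial\mathsf h+i\bar\partial\hat L)\psi=0$.

Put $\chi=(\mathsf h+i\hat L)\psi$. We have shown that

$$
\bar\partial\psi=UJ\psi,\qquad\bar\partial\chi=UJ\chi,\qquad U=-\tfrac12\operatorname{Re}(\psi^\dagger\chi).
$$

Both $\psi$ and $\chi$ are bounded, because $Y=O(|z|^{-k})$. So this system holds across $0$. Its right-hand side is polynomial in $\psi$, $\chi$ and their conjugates, so the solution is smooth by bootstrapping. Applying $\partial$ and (T6) shows that $\psi$ is analytic, and hence so is $F$.

This completes the proofs of Theorem 1(b) and Theorem 2. ∎

## 8. The infimum over immersions

Let $F$ minimize $W$ in $\mathcal C_n(X)$. Clearly $W(F)\le\beta_n(X)$. We know that $F$ is smooth, and every order $m(p)$ is divisible by $d$.

By (17) we may apply Proposition 5 with $\ell_p=\ell_*(p)$ and $\Psi=\Theta$ at every branch point. Then $d\kappa=m$. By (14) and (15), $F_t$ is a smooth immersion of all of $X$ for small $t\ne0$.

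Lemma 3 gives smooth immersions $F_t+V_{y_t}$ with $\tau=0$ whose energies tend to $W(F)$. Their Beltrami coefficients are smooth. By (T3), they become smooth conformal immersions of $X$ after composition with diffeomorphisms. Hence $\beta_n(X)\le W(F)$, which proves Theorem 1(c). ∎

## 9. Surfaces with no immersed minimizer

We use the eigenvalue method of Li and Yau [LY]. Let $k=2$ if $n\ge4$ and $k=3$ if $n=3$.

For small $\delta>0$, take a maximal $2\delta$-separated subset of the unit sphere $S^2=\mathbb C\cup\{\infty\}$. Delete at most two points so that the remaining number $N$ is divisible by $k$. The discs $D(x_j,10\delta)$ around the remaining points cover $S^2$ with uniformly bounded overlap. After a rotation, all $x_j$ are finite.

Let $X$ be the compact Riemann surface of

$$
y^k=\prod_{j=1}^N(x-x_j),
$$

and let $\varpi:X\to S^2\subset\mathbb R^3$ be the projection to $x$. Its branch points all have order $k-1$. Thus $\varpi\in\mathcal C_n(X)$ and $W(\varpi)=4\pi k$. Let $d\sigma$ be the pulled-back area measure.

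**Lemma 7.** If $\delta$ is small, every real $f\in W^{1,2}(X)$ with $\int f\,d\sigma=0$ satisfies
$$\int|\nabla f|^2\ge2\int f^2\,d\sigma.$$
Equality holds only for linear combinations of the three components of $\varpi$.

*Proof.* Decompose $f$ according to the characters of the deck group $\mathbb Z/k$. The decomposition is orthogonal for both quadratic forms. The invariant part descends to $S^2$, where the inequality and its equality case are standard.

Let $f'$ be a component with nontrivial character. Continuation once around $x_j$ multiplies $f'$ by a nontrivial $k$-th root of unity. Its angular frequencies on small circles around $x_j$ therefore have modulus at least $1/k$. The functions $|f'|$ and $|\nabla f'|$ descend to $S^2$, and in the round metric we obtain

$$
\int_{D(x_j,\delta)}|f'|^2\,dA\le k^2\delta^2\int_{D(x_j,\delta)}|\nabla f'|^2\,dA .
$$

The Poincaré inequality for $|f'|$ gives

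$$
\int_{D(x_j,10\delta)}|f'|^2\,dA\le C\int_{D(x_j,\delta)}|f'|^2\,dA+C\delta^2\int_{D(x_j,10\delta)}|\nabla f'|^2\,dA .
$$

Summing over $j$ yields $\int|f'|^2d\sigma\le C\delta^2\int|\nabla f'|^2$, with $C$ independent of $\delta$. Choose $\delta$ with $C\delta^2<\frac12$. ∎

Let $F\in\mathcal B(X,\mathbb R^n)$. The measure $F_*\sigma$ has no atoms. By Hersch's balancing lemma (see [LY]), some Möbius image $f:X\to S^n\subset\mathbb R^{n+1}$ of $F$ satisfies $\int f\,d\sigma=0$.

The mean curvature vector of $f$ in $\mathbb R^{n+1}$ has length at least 1. Möbius invariance [KL, §3] and Lemma 7 give

$$
W(F)=W(f)\ge\operatorname{Area}(f)=\tfrac12\int|\nabla f|^2\ge\int|f|^2d\sigma=4\pi k .
$$

If equality holds, then $f=M\circ\varpi$ for a linear map $M:\mathbb R^3\to\mathbb R^{n+1}$. Since $|f|=1$, the map $M$ is an isometric embedding. So the minimizers are exactly the Möbius images of $\varpi$, and they are all branched. By §8, $\beta_n(X)=4\pi k$. This proves Theorem 1(d). ∎

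**Remark.** For the surface with $k=2$, the minimum over $\mathcal B(X,\mathbb R^3)$ is $8\pi$, and it is attained only by maps with branch points of order one. Theorem 1(a) and (c) then give $\beta_3(X)>8\pi=\beta_4(X)$. So the parity condition in $\mathcal C_3(X)$ cannot be dropped from Theorem 1(c).

## References

Theorem numbers refer to the arXiv versions where these are listed.

[Be] Y. Bernard, *Analysis of constrained Willmore surfaces*, Comm. Partial Differential Equations 41 (2016); arXiv:1211.4455.

[BR1] Y. Bernard, T. Rivière, *Local Palais–Smale sequences for the Willmore functional*, Comm. Anal. Geom. 19 (2011); arXiv:0904.0360.

[BR2] Y. Bernard, T. Rivière, *Singularity removability at branch points for Willmore surfaces*, Pacific J. Math. 265 (2013).

[Ga] A. Garsia, *An imbedding of closed Riemann surfaces in Euclidean space*, Comment. Math. Helv. 35 (1961).

[GL] F. Gardiner, N. Lakic, *Quasiconformal Teichmüller Theory*, Amer. Math. Soc., 2000.

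[He] F. Hélein, *Harmonic Maps, Conservation Laws and Moving Frames*, Cambridge Univ. Press, 2002.

[KL] E. Kuwert, Y. Li, *$W^{2,2}$-conformal immersions of a closed Riemann surface into $\mathbb R^n$*, Comm. Anal. Geom. 20 (2012); arXiv:1007.3967.

[KS] E. Kuwert, R. Schätzle, *Minimizers of the Willmore functional under fixed conformal class*, J. Differential Geom. 93 (2013); arXiv:1009.6168.

[LS] T. Lamm, R. Schätzle, *Conformal Willmore tori in $\mathbb R^4$*, J. Reine Angew. Math. 742 (2018); arXiv:1506.09154.

[LY] P. Li, S.-T. Yau, *A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces*, Invent. Math. 69 (1982).

[Mo] C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I*, Amer. J. Math. 80 (1958).

[MR] A. Michelat, T. Rivière, *Higher regularity of weak limits of Willmore immersions I*, arXiv:1904.04816.

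[OS] R. Ogilvie, M. U. Schmidt, *Quaternionic analysis of conformal maps and the Willmore functional*, arXiv:2506.17723.

[R1] T. Rivière, *Variational principles for immersed surfaces with $L^2$-bounded second fundamental form*, J. Reine Angew. Math. 695 (2014); arXiv:1007.2997.

[R2] T. Rivière, *Critical weak immersed surfaces within sub-manifolds of the Teichmüller space*, Adv. Math. 283 (2015).

[Si] L. Simon, *Existence of surfaces minimizing the Willmore functional*, Comm. Anal. Geom. 1 (1993).
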